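\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=red}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{A Short Proof of Su's Vector-valued Almost Sure Invariance Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Su proved vector-valued almost sure invariance principles for non-stationary and random dynamical systems whose first and second order correlations decay at a summable polynomial rate. We give a short proof of these theorems under the same hypotheses. The whole path of partial sums is coupled with a Gaussian path in one step, by Lindeberg's method, a Gaussian smoothing and the Kantorovich--Rubinstein duality. We use no maximal inequality for partial sums and no strong approximation theorem. The proof also gives an explicit error exponent which does not depend on the dimension, and it allows a slower growth of the variance.
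\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about Gaussian approximation for dynamics which change with time. In a non-stationary dynamical system one composes a prescribed sequence of maps $T_1,T_2,\dots$. In a random dynamical system the sequence is read off along an orbit of an ergodic driving map. In both cases, observations of a trajectory form a sequence $(X_k)_{k\ge1}$ of dependent random vectors in $\R^d$, adapted to a decreasing filtration. A vector-valued almost sure invariance principle (VASIP) couples this sequence with independent Gaussian vectors $(G_k)_{k\ge1}$, so that $\sum_{k\le n}(X_k-G_k)$ is almost surely of smaller order than the fluctuations of $\sum_{k\le n}X_k$.

Su \cite{Su} proved the VASIP when the conditional expectations of $X_i$ and of the centered products $X_iX_k^\top$ decay in $L^1$ like $n^{1-1/\alpha}$ for some $\alpha<1/2$, and the variance grows at least like $n^\gamma$ for a suitable $\gamma=\gamma(d,\alpha)<1$. From this probabilistic statement he deduced a theorem for non-stationary systems and a theorem for random systems. We reprove all three (Theorems \ref{prob}, \ref{seq} and \ref{rand}). We obtain the error $O(n^\theta)$ for every $\theta$ larger than
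\begin{equation}\label{theta}
\theta_\alpha:=\max\Big\{\frac37,\ \frac1{3-2\alpha}\Big\}<\frac12 .
\end{equation}
Hence every $\gamma>2\theta_\alpha$ is admissible, and this range contains the one in \cite{Su}.

The proof in \cite{Su} couples the sums over long blocks one after another and adds up the errors. We bound the transport distance between the two entire paths instead. This removes the following steps.
\begin{enumerate}
\item The oscillation inside a long block is controlled in \cite{Su} by an inductive bound on moments of order $2+\epsilon$ and by Serfling's maximal inequality \cite{Se}. Our blocks are shorter than the permitted error, so the triangle inequality suffices.
\item Each long block is subdivided in \cite{Su} in order to prove a conditional central limit theorem for it. We use one family of blocks, and we never show that a single block sum is nearly Gaussian.
\item The Gaussian vectors in \cite{Su} come from the Berkes--Philipp theorem \cite{BP}, which must first be adapted to decreasing filtrations. Ours come from the Kantorovich--Rubinstein duality on a finite-dimensional space, where no filtration appears.
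\end{enumerate}

The other works closest to ours, and the sources of our tools, are as follows.
\begin{enumerate}
\item For increasing filtrations, strong invariance principles under conditions on conditional means and covariances go back to Eberlein \cite{Eb}. For stationary systems the VASIP is due to Melbourne and Nicol \cite{MN} and, by a spectral method, to Gou\"ezel \cite{Go}.
\item When $d=1$ one can use the Skorokhod embedding of reverse martingales, see \cite{CM,HNTV,DFGV,DHL}. Fleming-V\'azquez and Wang \cite{FW} recently obtained Wasserstein rates in the scalar weak invariance principle under a functional correlation bound, by means of big and small blocks and a maximal inequality. We know of no earlier proof of Su's theorems other than his own.
\item The replacement argument is Lindeberg's \cite{Lin}. Combining it with smoothing and a duality theorem to produce a coupling is the scheme of Yurinskii's coupling \cite{Yu}; see \cite{CMU} for martingales. A different Gaussian smoothing on path space is given in \cite{BRZ}.
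\item Our smoothing uses the square root of the summation matrix, known as Bennett's matrix \cite{Be}. We borrow the idea of shaping Gaussian noise with this matrix from differential privacy, where Fichtenberger, Henzinger and Upadhyay \cite{FHU} use it to release running sums. What we add is its use in a coupling criterion (Lemma \ref{criterion}), which we have not seen elsewhere.
\end{enumerate}

Section \ref{sec:main} states the two dynamical theorems. Section \ref{sec:prob} proves the probabilistic Theorem \ref{prob} and contains all the new material. Sections \ref{sec:seq} and \ref{sec:rand} deduce the dynamical theorems from it. The Appendix compares the ranges of $\gamma$ and recalls the duality theorem.

\section{Definitions, Notation and Main Theorems}\label{sec:main}

Let $(M,\mathcal B,\mu)$ be a probability space. A measurable map $T:M\to M$ is non-singular if $T_*\mu$ and $\mu$ have the same null sets. Its transfer operator $P$ is given by $\int g\,Pf\,d\mu=\int (g\circ T)f\,d\mu$ for $f\in L^1(\mu)$ and $g\in L^\infty(\mu)$. It acts on vectors and matrices entry by entry.

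\begin{definition}[Non-stationary and random systems]\ \par
A non-stationary dynamical system is a sequence $(T_k)_{k\ge1}$ of non-singular maps of $M$, with transfer operators $P_k$. We put
\[T^n:=T_n\circ\dots\circ T_1,\qquad P_m^n:=P_n\cdots P_m,\qquad P_m^{m-1}:=\mathrm{Id},\qquad P^n:=P_1^n .\]

A random dynamical system consists of an invertible ergodic probability-preserving map $\sigma$ of $(\Omega,\mathbb P)$, non-singular maps $T_\omega$ of $M$, and probabilities $d\mu_\omega=h_\omega\,d\mu$ such that $(T_\omega)_*\mu_\omega=\mu_{\sigma\omega}$ for a.e.\ $\omega$. We put $T_\omega^n:=T_{\sigma^{n-1}\omega}\circ\dots\circ T_\omega$ and $T_\omega^0:=\mathrm{Id}$, and write $P_\omega^n$ for the transfer operator of $T_\omega^n$. As usual, the maps, densities and observables are jointly measurable in $(\omega,x)$.
\end{definition}

\begin{notation}\ \par
\begin{enumerate}
\item $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and inner product of vectors, matrices and tensors.
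\item $u\precsim v$ means $u\le Cv$, and $u\approx v$ means $u\precsim v\precsim u$. The constant $C$ may depend on $d$, on the exponents and on the constants in the hypotheses. It never depends on a time index or on a test function.
\item In an almost sure $O(\cdot)$ statement the implied constant is random.
\end{enumerate}
\end{notation}

\begin{definition}[VASIP]\label{def:vasip}\ \par
Let $(X_k)_{k\ge1}$ be bounded centered random vectors in $\R^d$. Let $\sigma_n^2:=\Cov(\sum_{k\le n}X_k)$, and let $\lambda(\sigma_n^2)$ be its least eigenvalue. We consider independent centered Gaussian vectors $(G_k)_{k\ge1}$ on an extension of the probability space.

The sequence $(X_k)$ satisfies the \emph{VASIP} if $\lambda(\sigma_n^2)\to\infty$ and, for some such $(G_k)$ and some $\epsilon\in(0,1)$,
\[\sum_{k\le n}(X_k-G_k)=o\big(\lambda(\sigma_n^2)^{\frac{1-\epsilon}2}\big)\ \text{ a.s.},\qquad
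\sigma_n^2-\sum_{k\le n}\Cov(G_k)=o\big(\lambda(\sigma_n^2)^{1-\epsilon}\big).\]
It has a \emph{Gaussian approximation with exponent $\theta$} if, for some such $(G_k)$,
\begin{align}
\sum_{k\le n}(X_k-G_k)&=O(n^\theta)\ \text{ a.s.},\label{path}\\
\sigma_n^2-\sum_{k\le n}\Cov(G_k)&=O(n^{2\theta}).\label{var}
\end{align}
\end{definition}

Throughout, $\alpha\in(0,1/2)$ and $\theta_\alpha$ is given by \eqref{theta}.

\begin{theorem}[Non-stationary systems]\label{seq}\ \par
Consider a non-stationary dynamical system and observables $\phi_k:M\to\R^d$ with $\sup_k\|\phi_k\|_\infty<\infty$ and $\int\phi_k\circ T^k\,d\mu=0$. Put $u_{i,k}:=P_{i+1}^k(\phi_iP^i\mathbf 1)\,\phi_k^\top$. Suppose that for $1\le i\le k<n$,
\begin{align}
\int\big|P_{i+1}^n(\phi_iP^i\mathbf 1)\big|\,d\mu&\precsim(n-i)^{1-1/\alpha},\tag{H1}\label{H1}\\
\int\Big|P_{k+1}^n\Big(u_{i,k}-P^k\mathbf 1\int u_{i,k}\,d\mu\Big)\Big|\,d\mu&\precsim(n-k)^{1-1/\alpha}.\tag{H2}\label{H2}
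\end{align}
Then $(\phi_k\circ T^k)_{k\ge1}$ has a Gaussian approximation with every exponent $\theta>\theta_\alpha$. If $\lambda(\sigma_n^2)\succsim n^\gamma$ for some $\gamma>2\theta_\alpha$ and all large $n$, then it satisfies the VASIP.
\end{theorem}

\begin{theorem}[Random systems]\label{rand}\ \par
Consider a random dynamical system and observables $\phi_\omega:M\to\R^d$ with $\sup_\omega\|\phi_\omega\|_\infty<\infty$ and $\int\phi_\omega\,d\mu_\omega=0$. Put $u_{\omega,j}:=P_\omega^j(\phi_\omega h_\omega)\,\phi_{\sigma^j\omega}^\top$. Suppose there is a constant $C$ such that for a.e.\ $\omega$ and all $n\ge1$, $j\ge0$,
\begin{align}
\int\big|P_\omega^n(\phi_\omega h_\omega)\big|\,d\mu&\le Cn^{1-1/\alpha},\tag{H1$'$}\label{H1r}\\
\int\Big|P_{\sigma^j\omega}^n\Big(u_{\omega,j}-h_{\sigma^j\omega}\int u_{\omega,j}\,d\mu\Big)\Big|\,d\mu&\le Cn^{1-1/\alpha}.\tag{H2$'$}\label{H2r}
\end{align}
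Let $\sigma_n^2(\omega)$ be the covariance matrix of $\sum_{k=1}^n\phi_{\sigma^k\omega}\circ T_\omega^k$ under $\mu_\omega$. Then $\sigma_n^2(\omega)/n$ converges for a.e.\ $\omega$ to a non-random matrix $\Sigma^2$. Let $\pi_1,\pi_2$ be the orthogonal projections onto $W_1:=(\ker\Sigma^2)^\perp$ and $W_2:=\ker\Sigma^2$.
\begin{enumerate}
\item \textup{(Quenched VASIP.)} If $W_1\ne\{0\}$, then for a.e.\ $\omega$ the $W_1$-valued sequence $(\pi_1\phi_{\sigma^k\omega}\circ T_\omega^k)_{k\ge1}$ on $(M,\mu_\omega)$ has linearly growing variance and satisfies the VASIP. It has a Gaussian approximation with every exponent $\theta>\theta_\alpha$.
\item \textup{(Coboundary.)} There is $\psi\in L^1(\Omega\times M,d\mu_\omega\,d\mathbb P;W_2)$ such that, almost everywhere for this measure,
\[\pi_2\phi_{\sigma\omega}(T_\omega x)=\psi(\sigma\omega,T_\omega x)-\psi(\omega,x).\]
\end{enumerate}
\end{theorem}

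\begin{remark}\ \par
\begin{enumerate}
\item Conditions \eqref{H1} and \eqref{H2} are (A1) and (A3) of \cite{Su}, and (A2) there is the case $i=k$ of \eqref{H2}. The same holds for the random and probabilistic versions. So the theorems apply to every system for which \cite{Su} verifies these conditions, and we do not repeat the examples.
\item Lemma \ref{range} shows that every $\gamma$ allowed in \cite{Su} is larger than $2\theta_\alpha$.
\item We do not claim that $\theta_\alpha$ is optimal. Better rates are known for stationary systems with more structure \cite{Go,CDKM}.
\end{enumerate}
\end{remark}

\section{A Probabilistic Theorem}\label{sec:prob}

Both theorems rest on the following statement, which involves no dynamics.

\begin{theorem}\label{prob}
Let $(\mathcal E_k)_{k\ge1}$ be a decreasing filtration on $(M,\mathcal B,\mu)$, and write $\E_n:=\E(\,\cdot\,|\mathcal E_n)$. Let $X_k$ be $\mathcal E_k$-measurable centered random vectors in $\R^d$ with $\sup_k\|X_k\|_\infty<\infty$. Suppose that for $1\le i\le k<n$,
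\begin{align}
\E|\E_nX_i|&\precsim(n-i)^{1-1/\alpha},\tag{H1$''$}\label{H1p}\\
\E\big|\E_n(X_iX_k^\top)-\E(X_iX_k^\top)\big|&\precsim(n-k)^{1-1/\alpha}.\tag{H2$''$}\label{H2p}
\end{align}
Then $(X_k)_{k\ge1}$ has a Gaussian approximation with every exponent $\theta>\theta_\alpha$. If $\lambda(\sigma_n^2)\succsim n^\gamma$ for some $\gamma>2\theta_\alpha$ and all large $n$, then it satisfies the VASIP.
\end{theorem}

\subsection{Inequalities for One Block}

The hypotheses enter only through the next lemma. Estimates of this kind also appear in \cite[Section 4]{Su}.

\begin{lemma}\label{block}
Assume the hypotheses of Theorem \ref{prob}, and let $\beta\in(1,2)$ with $\beta\le1/\alpha-1$. Let $I=\{q-m,\dots,q-1\}\subset\N$ and $Y=\sum_{i\in I}X_i$. Then
\begin{gather}
\E|Y|^2\precsim m,\qquad \E|Y|^3\precsim m^2,\qquad \E|\E_nY|\precsim m^{1-\beta}\quad(n\ge q+m),\label{b1}\\
\E|\E_qY|^2+\E\big|\E_q(YY^\top)-\E(YY^\top)\big|+\sum_{i\in I}\sum_{k\ge q}\big|\E(X_iX_k^\top)\big|\precsim m^{2-\beta}.\label{b2}
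\end{gather}
\end{lemma}

\begin{proof}
Both hypotheses hold with the exponent $-\beta$. Since $X_k$ is bounded and $\mathcal E_k$-measurable, \eqref{H1p} gives
\begin{equation}\label{pair}
\big|\E(X_iX_k^\top)\big|\le\E\big|\E_n(X_iX_k^\top)\big|\le\E\big|(\E_kX_i)X_k^\top\big|\precsim(1+k-i)^{-\beta}
\end{equation}
for $i\le k\le n$. Summing over $i$ and $k$ yields $\E|Y|^2\precsim m$. The bound on $\E|Y|^3$ follows because $|Y|\precsim m$. The last bound in \eqref{b1} is \eqref{H1p} summed over $i\in I$.

For $i\le k$ in $I$ we have $\E(|\E_qX_i|\,|\E_qX_k|)\precsim(q-i)^{-\beta}$ by \eqref{H1p}. By \eqref{pair} and \eqref{H2p} we also have
\[\E\big|\E_q(X_iX_k^\top)-\E(X_iX_k^\top)\big|\precsim\min\{(1+k-i)^{-\beta},(q-k)^{-\beta}\}\precsim(q-i)^{-\beta}.\]
For a given $i$ there are $q-i$ such indices $k$. Moreover, \eqref{pair} gives $\sum_{k\ge q}|\E(X_iX_k^\top)|\precsim(q-i)^{1-\beta}$. So each of the three terms in \eqref{b2} is $\precsim\sum_{i\in I}(q-i)^{1-\beta}\precsim m^{2-\beta}$.
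\end{proof}

\subsection{A Coupling Criterion}

For a function $F$ of $y=(y_1,\dots,y_J)\in(\R^d)^J$, let $\partial_j$ denote differentiation with respect to the vector $y_j$. For $b>0$, let $\mathcal T_{b,J}$ be the set of real $C^3$ functions $F$ such that everywhere, for all $j,k\le J$,
\begin{equation}\label{test}
|\partial_jF|\le j^{-b},\qquad|\partial_j\partial_kF|\le(jk)^{-b},\qquad|\partial_j^3F|\le j^{-3b}.
\end{equation}

\begin{lemma}[From test functions to a coupling]\label{criterion}\ \par
Let $b,\delta>0$. Let $(Y_j)_{j\ge1}$ and $(N_j)_{j\ge1}$ be two sequences of integrable random vectors in $\R^d$ such that
\begin{equation}\label{smooth}
\sup_{J\ge1}\ \sup_{F\in\mathcal T_{b,J}}\big|\E F(Y_1,\dots,Y_J)-\E F(N_1,\dots,N_J)\big|<\infty .
\end{equation}
Then the laws of the two sequences have a coupling under which
\[\sum_{i\le j}(Y_i-N_i)=O(j^{b+2\delta})\quad\text{a.s.}\]
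\end{lemma}

We shall smooth a Lipschitz function of the path by adding Gaussian noise. Independent noise on the increments is too expensive, because it accumulates. Independent noise on the partial sums smooths too little, because one increment moves all the later sums. So we add the noise halfway, after applying the square root of the summation operator. Both losses are then smaller than any power.

\begin{proof}
\emph{Step 1: a factorization.} Define $a_l$ by $(1-t)^{-1/2}=\sum_{l\ge0}a_lt^l$. Squaring the series and using $a_l=\prod_{i=1}^l\frac{2i-1}{2i}$, we get
\[\sum_{l=0}^na_la_{n-l}=1,\qquad a_l^2\le\prod_{i=1}^l\frac{2i-1}{2i}\cdot\frac{2i}{2i+1}\le\frac1{l+1}.\]
Fix $J$; no constant below depends on it. Define linear maps of $(\R^d)^J$ by
\[(By)_i:=i^{-b-\delta}\sum_{k\le i}a_{i-k}\,y_k,\qquad(Az)_j:=j^{-b-2\delta}\sum_{i\le j}a_{j-i}\,i^{b+\delta}z_i .\]
They are triangular and invertible, and $(ABy)_j=j^{-b-2\delta}\sum_{k\le j}y_k$. We use the norm
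\[\|y\|_J:=\max_{j\le J}\,j^{-b-2\delta}\Big|\sum_{k\le j}y_k\Big|=\max_{j\le J}|(ABy)_j| .\]
If only the $k$-th component of $y$ is nonzero, then
\begin{equation}\label{column}
|By|^2=|y_k|^2\sum_{i=k}^Ji^{-2b-2\delta}a_{i-k}^2\le k^{-2b}|y_k|^2\sum_{l\ge0}(l+1)^{-1-2\delta}\precsim k^{-2b}|y_k|^2 .
\end{equation}
Let $\rho_j^2$ be the sum of the squares of the coefficients in the formula for $(Az)_j$. Then $\rho_j^2\le j^{-2\delta}(1+\log j)\precsim j^{-\delta}$, and $|(Az)_j|\le\rho_j|z|$. If $Z$ is a standard Gaussian vector in $(\R^d)^J$, then $(AZ)_j$ has covariance $\rho_j^2I_d$. Therefore, with $p:=1+4/\delta$,
\begin{equation}\label{row}
\|B^{-1}z\|_J\precsim|z|,\qquad
\E\|B^{-1}Z\|_J\le\Big(\sum_{j\le J}\E|(AZ)_j|^p\Big)^{1/p}\precsim\Big(\sum_{j\ge1}j^{-2}\Big)^{1/p}\precsim1 .
\end{equation}

\emph{Step 2: smoothing.} Let $f$ be $1$-Lipschitz for $\|\cdot\|_J$. Put
\[g:=f\circ B^{-1},\qquad\tilde g(z):=\E g(z+Z),\qquad F:=\tilde g\circ B .\]
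By \eqref{row}, we have $\sup|F-f|\precsim1$, and $g$ has Euclidean Lipschitz constant $\precsim1$. Let $\varphi$ be the density of $Z$, and let $D_u$ be the derivative in the direction $u$. Then $\tilde g$ is smooth and $D_u\tilde g=(D_ug)*\varphi$, where $\|D_ug\|_\infty\precsim|u|$. We let any further derivatives fall on $\varphi$, and use
\[\|D_v\varphi\|_{L^1}=\E|\langle Z,v\rangle|\le|v|,\qquad
\|D_vD_w\varphi\|_{L^1}=\E\big|\langle Z,v\rangle\langle Z,w\rangle-\langle v,w\rangle\big|\le2|v||w| .\]
This gives
\[|D_u\tilde g|\precsim|u|,\qquad|D_vD_u\tilde g|\precsim|u||v|,\qquad|D_wD_vD_u\tilde g|\precsim|u||v||w| .\]
By the chain rule and \eqref{column}, $F/C\in\mathcal T_{b,J}$ for a constant $C=C(b,\delta,d)$. Since $\sup|F-f|\precsim1$, assumption \eqref{smooth} yields
\[\big|\E f(Y_1,\dots,Y_J)-\E f(N_1,\dots,N_J)\big|\le K,\]
where $K$ depends neither on $J$ nor on $f$.

\emph{Step 3: duality.} By the Kantorovich--Rubinstein theorem (Theorem \ref{KR}), there is a coupling $Q_J$ of $(Y_j)_{j\le J}$ and $(N_j)_{j\le J}$ with $\int\|y-y'\|_J\,dQ_J(y,y')\le K$. Appending zeros, we regard $Q_J$ as a law on $(\R^d)^\N\times(\R^d)^\N$. Each coordinate has at most two different laws as $J$ varies, so the family $(Q_J)$ is tight. Let $Q$ be a weak limit along a subsequence $J\to\infty$. Its marginals are the laws of the two infinite sequences.

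For fixed $L$, the function $\|y-y'\|_L$ is continuous and nonnegative, and it is at most $\|y-y'\|_J$ for $J\ge L$. Hence $\int\|y-y'\|_L\,dQ\le K$. By monotone convergence, $\sup_L\|y-y'\|_L$ is $Q$-integrable, and so it is finite $Q$-a.s.
\end{proof}

\subsection{Proof of Theorem \ref{prob}}

\subsubsection*{Choice of the blocks}

Fix $\theta>\theta_\alpha$. The function $\frac{\beta+1}{3\beta+1}$ takes the value $\theta_\alpha$ at $\beta=\min\{2,1/\alpha-1\}$. So we can choose $\beta$ as in Lemma \ref{block} with $\frac{\beta+1}{3\beta+1}<\theta$. Put
\[c:=\frac2{3\beta-1},\qquad b_0:=\frac{\beta+1}{3\beta-1}.\]
Then $c<b_0<(1+c)\theta$, and
\begin{equation}\label{balance}
c(1-\beta)-b_0=\frac{c(3-\beta)}2-2b_0=2c-3b_0=-1 .
\end{equation}
Define $\delta>0$ by $b_0+3\delta=(1+c)\theta$, and let $b:=b_0+\delta$.

Cut $\N$ into consecutive intervals $I_j=\{q_j,\dots,q_{j+1}-1\}$ of lengths $m_j:=\lceil j^c\rceil$. Thus $n\approx j^{1+c}$ for $n\in I_j$. Put
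\[Y_j:=\sum_{k\in I_j}X_k,\qquad\Gamma_j:=\Cov(Y_j).\]
Note that $Y_j,Y_{j+1},\dots$ are $\mathcal E_{q_j}$-measurable. Let $(G_k)_{k\ge1}$ be independent centered Gaussian vectors with $\Cov(G_k)=\Gamma_j/m_j$ for $k\in I_j$. These covariances are bounded, by \eqref{b1}. The sums $N_j:=\sum_{k\in I_j}G_k$ are independent, with $\Cov(N_j)=\Gamma_j$ and $\E|N_j|^3\precsim m_j^{3/2}$.

\subsubsection*{Replacing one block at a time}

We verify \eqref{smooth}. Only the two laws matter, so for this step we take $(N_j)$ independent of $\mathcal B$. Let $F\in\mathcal T_{b,J}$. Then $\E F(Y_1,\dots,Y_J)-\E F(N_1,\dots,N_J)=\sum_{j\le J}\Delta_j$, where
\[\Delta_j:=\E F(N_1,\dots,N_{j-1},Y_j,Y_{j+1},\dots,Y_J)-\E F(N_1,\dots,N_{j-1},N_j,Y_{j+1},\dots,Y_J).\]
Expand both terms by Taylor's formula in the $j$-th variable, at the point
\[V_j:=(N_1,\dots,N_{j-1},0,Y_{j+1},\dots,Y_J).\]
The vector $N_j$ is centered and independent of $V_j$. By \eqref{test} and the bounds on third moments,
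\begin{equation}\label{taylor}
\Delta_j=\E\langle\partial_jF(V_j),Y_j\rangle+\tfrac12\,\E\langle\partial_j^2F(V_j),Y_jY_j^\top-\Gamma_j\rangle+O(j^{-3b}m_j^2).
\end{equation}

Once the Gaussian vectors are fixed, $V_j$ is $\mathcal E_{q_{j+1}}$-measurable. By \eqref{b2}, the second term in \eqref{taylor} is therefore bounded in absolute value by
\[j^{-2b}\,\E\big|\E_{q_{j+1}}(Y_jY_j^\top)-\Gamma_j\big|\precsim j^{-2b}m_j^{2-\beta}\le j^{-2b}m_j^{(3-\beta)/2}.\]

For the first term, let $V_j'$ be $V_j$ with $Y_{j+1}$ replaced by $0$, and let $V_J':=V_J$. Once the Gaussian vectors are fixed, $V_j'$ is $\mathcal E_{q_{j+2}}$-measurable. Hence
\[\E\langle\partial_jF(V_j),Y_j\rangle=\E\big\langle\partial_jF(V_j'),\E_{q_{j+2}}Y_j\big\rangle+\E\big\langle\partial_jF(V_j)-\partial_jF(V_j'),\E_{q_{j+1}}Y_j\big\rangle .\]
By \eqref{test}, $|\partial_jF(V_j)-\partial_jF(V_j')|\le j^{-2b}|Y_{j+1}|$. Since $q_{j+2}\ge q_{j+1}+m_j$ and $m_{j+1}\precsim m_j$, the Cauchy--Schwarz inequality and Lemma \ref{block} give
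\begin{align*}
\big|\E\langle\partial_jF(V_j),Y_j\rangle\big|
&\le j^{-b}\,\E|\E_{q_{j+2}}Y_j|+j^{-2b}\big(\E|Y_{j+1}|^2\big)^{1/2}\big(\E|\E_{q_{j+1}}Y_j|^2\big)^{1/2}\\
&\precsim j^{-b}m_j^{1-\beta}+j^{-2b}m_j^{(3-\beta)/2}.
\end{align*}
Altogether, by \eqref{balance},
\[|\Delta_j|\precsim j^{-b}m_j^{1-\beta}+j^{-2b}m_j^{(3-\beta)/2}+j^{-3b}m_j^2\precsim j^{-1-\delta}.\]
This is summable, so \eqref{smooth} holds.

\subsubsection*{Gaussian approximation at all times}

Let $Q$ be the coupling of $(Y_j)$ and $(N_j)$ given by Lemma \ref{criterion}. We realize it on an extension of $(M,\mathcal B,\mu)$ as follows. Draw $x$ according to $\mu$. Then draw $(N_j)$ from its conditional law under $Q$, given that the first sequence equals $(Y_j(x))$. Finally draw $(G_k)$ from its conditional law given its block sums $(N_j)$. These conditional laws exist because $(\R^d)^\N$ is a Polish space, and the resulting sequence $(G_k)$ has its original law.

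Since the covariances of the $G_k$ are bounded, the Borel--Cantelli lemma gives $|G_k|=O(\log k)$ a.s. So almost surely, for $n\in I_j$,
\begin{align*}
\Big|\sum_{k\le n}(X_k-G_k)\Big|&\le\Big|\sum_{i<j}(Y_i-N_i)\Big|+\sum_{k\in I_j}\big(|X_k|+|G_k|\big)\\
&=O(j^{b+2\delta})+O(j^c\log j)=O(j^{(1+c)\theta})=O(n^\theta).
\end{align*}
This is \eqref{path}.

\subsubsection*{Comparison of the variances}

Let $n\in I_j$, and expand $\sigma_n^2=\sum_{i,k\le n}\E(X_iX_k^\top)$. The pairs $(i,k)$ lying in a common block $I_l$ with $l<j$ contribute exactly $\sum_{l<j}\Gamma_l=\sum_{k<q_j}\Cov(G_k)$. The pairs inside $I_j$ contribute $O(m_j)$ by \eqref{b1}, and $\sum_{k=q_j}^n\Cov(G_k)=O(m_j)$ as well. The pairs in different blocks are bounded by \eqref{b2}. As $1+c(2-\beta)=b_0+c<2b_0$, we get
\[\Big|\sigma_n^2-\sum_{k\le n}\Cov(G_k)\Big|\precsim m_j+\sum_{l<j}m_l^{2-\beta}\precsim j^{2b_0}\precsim n^{2\theta}.\]
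This is \eqref{var}.

Finally, suppose that $\lambda(\sigma_n^2)\succsim n^\gamma$ for large $n$, with $\gamma>2\theta_\alpha$. Choose $\theta>\theta_\alpha$ and $\epsilon\in(0,1)$ with $2\theta<\gamma(1-\epsilon)$. Then $n^{2\theta}=o(\lambda(\sigma_n^2)^{1-\epsilon})$, so \eqref{path} and \eqref{var} imply the VASIP. \qed

\section{Proof of Theorem \ref{seq}}\label{sec:seq}

\begin{proof}
As in \cite{Su}, we take $X_k:=\phi_k\circ T^k$ and $\mathcal E_k:=(T^k)^{-1}\mathcal B$. For use in the next section, we compute expectations with respect to an arbitrary probability $h\,d\mu$. For a bounded vector- or matrix-valued function $U$,
\[\E|\E_nU|=\sup_{|\xi|\le1}\int\langle\xi\circ T^n,U\rangle\,h\,d\mu=\int|P^n(Uh)|\,d\mu .\]
Every transfer operator satisfies $P(f\cdot g\circ T)=g\,Pf$. Hence, for $i\le k$,
\[P^i(X_ih)=\phi_iP^ih,\qquad P^k(X_iX_k^\top h)=P_{i+1}^k(\phi_iP^ih)\,\phi_k^\top=:u^h_{i,k}.\]
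It follows that for $i\le k<n$,
\begin{align}
\E|\E_nX_i|&=\int\big|P_{i+1}^n(\phi_iP^ih)\big|\,d\mu,\label{id1}\\
\E\big|\E_n(X_iX_k^\top)-\E(X_iX_k^\top)\big|&=\int\Big|P_{k+1}^n\Big(u^h_{i,k}-P^kh\int u^h_{i,k}\,d\mu\Big)\Big|\,d\mu .\label{id2}
\end{align}
For $h=\mathbf 1$, these identities turn \eqref{H1} and \eqref{H2} into \eqref{H1p} and \eqref{H2p}. So Theorem \ref{prob} applies.
\end{proof}

\section{Proof of Theorem \ref{rand}}\label{sec:rand}

Besides Theorem \ref{prob}, we need two standard arguments. The variance is computed as in \cite{DFGV}, and the coboundary is found by the resolvent argument of \cite{Liv}. We give both in full.

\begin{proof}
\emph{The variance.} Put
\[R_j(\omega):=\int\phi_\omega\,(\phi_{\sigma^j\omega}\circ T_\omega^j)^\top d\mu_\omega=\int u_{\omega,j}\,d\mu .\]
By \eqref{H1r}, $|R_j|\precsim j^{1-1/\alpha}$ for $j\ge1$, uniformly in a.e.\ $\omega$. So $R:=R_0+\sum_{j\ge1}(R_j+R_j^\top)$ is essentially bounded. For $X_k:=\phi_{\sigma^k\omega}\circ T_\omega^k$ we have $\int X_kX_{k+j}^\top\,d\mu_\omega=R_j(\sigma^k\omega)$. Therefore
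\[\Big|\sigma_n^2(\omega)-\sum_{k=1}^nR(\sigma^k\omega)\Big|\precsim\sum_{k=1}^n\ \sum_{j>n-k}j^{1-1/\alpha}=o(n).\]
By Birkhoff's ergodic theorem, $\sigma_n^2(\omega)/n\to\Sigma^2:=\int R\,d\mathbb P$ for a.e.\ $\omega$.

\emph{The quenched VASIP.} For a.e.\ $\omega$, the hypotheses hold along the whole $\sigma$-orbit of $\omega$. Apply \eqref{id1} and \eqref{id2} with $T_k=T_{\sigma^{k-1}\omega}$, $\phi_k=\phi_{\sigma^k\omega}$ and $h=h_\omega$. Then $P^ih=h_{\sigma^i\omega}$ and $u^h_{i,k}=u_{\sigma^i\omega,k-i}$. So \eqref{H1r} and \eqref{H2r} give \eqref{H1p} and \eqref{H2p} for $(X_k)$ on $(M,\mu_\omega)$, and hence for $(\pi_1X_k)$. Since $\Sigma^2$ is positive definite on $W_1$, Theorem \ref{prob} applies in $W_1$ with $\gamma=1$.

\emph{The coboundary.} The map $\tau(\omega,x):=(\sigma\omega,T_\omega x)$ preserves $d\nu:=d\mu_\omega\,d\mathbb P$. Let $\mathcal L$ be its transfer operator with respect to $\nu$, which is a contraction of $L^1(\nu)$ and of $L^\infty(\nu)$. Fix $v\in W_2$, and put $\Phi(\omega,x):=\langle v,\phi_\omega(x)\rangle$. By \eqref{H1r},
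\[\|\mathcal L^n\Phi\|_{L^1}=\sup_{|\xi|\le1}\int(\xi\circ\tau^n)\,\Phi\,d\nu\le|v|\iint|P_\omega^n(\phi_\omega h_\omega)|\,d\mu\,d\mathbb P\le C|v|\,n^{1-1/\alpha}.\]
So the functions $\psi_r:=\sum_{n\ge0}r^n\mathcal L^n\Phi$, which are bounded for $0<r<1$, converge in $L^1(\nu)$ to $\psi_1$ as $r\uparrow1$. They satisfy $r\mathcal L\psi_r=\psi_r-\Phi$. Hence, for $r<1$,
\begin{align*}
\|\psi_r-(\mathcal L\psi_r)\circ\tau\|_{L^2}^2&=\|\psi_r\|_{L^2}^2-\|\mathcal L\psi_r\|_{L^2}^2\\
&\le\|\psi_r\|_{L^2}^2-\|\psi_r-\Phi\|_{L^2}^2=\int(2\Phi\psi_r-\Phi^2)\,d\nu .
\end{align*}
As $r\uparrow1$, the right side tends to
\[\int\Phi^2\,d\nu+2\sum_{n\ge1}\int\Phi\cdot\Phi\circ\tau^n\,d\nu=v^\top\Sigma^2v=0 .\]
Thus $\psi_1=(\mathcal L\psi_1)\circ\tau=(\psi_1-\Phi)\circ\tau$, that is, $\Phi\circ\tau=\psi_1\circ\tau-\psi_1$. Letting $v$ run through an orthonormal basis of $W_2$, we obtain the components of $\psi$.
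\end{proof}

\section{Appendix}

The Appendix of \cite{Su} allows any $\gamma\in(\gamma_*,1)$, where
\[\gamma_*=\frac{c_*}{c_*+1}+\frac2{(c_*+1)(2+\epsilon_0)},\qquad\epsilon_0=\min\Big\{1,\ 2-\frac{2\alpha}{1-\alpha}\Big\}.\]
Here $c_*$ is an explicit number which, for a certain $a\in(1/2,1)$, satisfies
\[c_*\ge\frac{\epsilon_0a+(2+\epsilon_0)(8d+12)}{\epsilon_0(1-a)} .\]

\begin{lemma}[Comparison of the ranges of $\gamma$]\label{range}\ \par
For all $d\ge1$ and $\alpha\in(0,1/2)$ we have $2\theta_\alpha<\gamma_*$.
\end{lemma}

\begin{proof}
We have $c_*\ge8d+12\ge20$ and $0<\epsilon_0\le\min\{1,4(1-2\alpha)\}$. Therefore
\[1-\gamma_*=\frac{\epsilon_0}{(c_*+1)(2+\epsilon_0)}<\frac{\epsilon_0}{12}\le\min\Big\{\frac17,\ \frac{1-2\alpha}{3-2\alpha}\Big\}=1-2\theta_\alpha .\qedhere\]
\end{proof}

\begin{theorem}[Kantorovich--Rubinstein, see {\cite[Theorem 11.8.2]{Du}}]\label{KR}\ \par
Let $\nu_1,\nu_2$ be Borel probabilities with finite first moments on a finite-dimensional normed space. Then
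\[\min_Q\int\|y-y'\|\,dQ(y,y')=\sup_f\Big|\int f\,d\nu_1-\int f\,d\nu_2\Big|,\]
where $Q$ ranges over the couplings of $\nu_1$ and $\nu_2$, and $f$ over the real $1$-Lipschitz functions.
\end{theorem}

\end{document}
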